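\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Leb}{\operatorname{Leb}}

\title[Dirichlet's Theorem in the Euclidean norm]{Improvements to Dirichlet's Theorem in the Euclidean norm, in dimensions 2, 8 and 24}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $m=2,8,24$, the best constant in Dirichlet's Theorem on simultaneous approximation in the Euclidean norm of $\R^m$ comes from the hexagonal, $E_8$ and Leech packings. We show that, unlike on the real line, the theorem with this constant is not sharp. It can be improved for all vectors at once by a factor $1-ct^{-2/m}$, and the order of this correction is optimal. For every non-increasing function $\psi$ we give a series that decides whether almost all or almost no vectors are $\psi$-Dirichlet. In the plane we also find the Hausdorff dimension of the exceptional set for all power rates below the one at which it becomes empty.
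\end{abstract}
\maketitle

\section{Introduction and motivation}

Write $|\cdot|$ for the Euclidean norm on $\R^m$. If the points $qx$, $0\le q<t$, are far apart modulo $\Z^m$, they are the centers of a dense periodic sphere packing. The solution of the packing problem in dimensions $2$, $8$ and $24$ \cite{FT,Vi,CKMRV} therefore gives at once the following statement, in which
$$c_2=2/\sqrt3,\qquad c_8=2^4,\qquad c_{24}=2^{24}.$$

\begin{thm}[Dirichlet's Theorem, Euclidean form]\label{dt}
Let $m\in\{2,8,24\}$. For every $x\in\R^m$ and $t>c_m$ there are $p\in\Z^m$ and $q\in\Z$ with $|qx-p|^m\le c_m/t$ and $0<q<t$.
\end{thm}

The planar case goes back to Mahler \cite{Ma}, and no novelty is claimed for the other two. Our subject is what lies beyond the constant. Given $\psi:[t_0,\infty)\to\R_+$, call $x$ \emph{$\psi$-Dirichlet}, and write $x\in D(\psi)$, if the system
\begin{equation}\label{sys}
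|qx-p|^m<c_m\psi(t),\qquad 0<q<t
\end{equation}
has an integer solution for all large $t$. The size of the improvement is measured by
$$F(t)=\max\big(0,\,1-t\psi(t)\big).$$

For $m=1$, with $c_1=1$, Kleinbock and Wadleigh \cite{KW} described $D(\psi)$ by continued fractions. They proved that Dirichlet's Theorem is sharp, in the sense that $D(\psi)\ne\R$ whenever $F>0$. For monotone $F$ they showed that the measure of $D(\psi)$ is governed by $\sum_kF(k)\log(1/F(k))/k$. When $F(t)=t^{-\tau}$, the complement of $D(\psi)$ has dimension $2/(2+\tau)$ \cite{HKWW}.

For the supremum norm, the zero-one law was extended to matrices by Kleinbock, Str\"ombergsson and Yu \cite{KSY} and completed by Str\"ombergsson and Yu \cite{SY}, under a regularity assumption on $F$. Zero-one laws are also known for a Euclidean variant of the case $m=1$ \cite{KR1}, and over the Gaussian and Eisenstein integers \cite{PRYZ}. For the system \eqref{sys} with $m=2$, the Dirichlet spectrum was found in \cite{AS} and the critical lattices were described in \cite{KR2}. We know of no earlier work on \eqref{sys} with $m\ge2$ and $F(t)\to0$. Three questions arise, the first two modeled on \cite{KW}.

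\begin{que}\label{q1} Is Theorem \ref{dt} sharp? If not, by how much can it be improved for all $x$?\end{que}
\begin{que}\label{q2} For which $\psi$ is $D(\psi)$ of zero or full measure?\end{que}
\begin{que}\label{q3} When $D(\psi)$ has full measure, how large is its complement?\end{que}

The answer to Question \ref{q1} is the opposite of the one-dimensional answer.

\begin{thm}\label{sharp}
Let $m\in\{2,8,24\}$. There are constants $0<c<C$ and $t_1$, depending only on $m$, such that:
\begin{itemize}
\item[(i)] for every $x\in\R^m$ and every $t\ge t_1$ there are $p\in\Z^m$ and $q\in\Z$ with
$$|qx-p|^m<\frac{c_m}{t}\big(1-ct^{-2/m}\big),\qquad 0<q<t;$$
\item[(ii)] if $F(t)\ge Ct^{-2/m}$ for all large $t$, then $\R^m\smallsetminus D(\psi)$ contains a dense $G_\delta$ set.
\end{itemize}
\end{thm}

We answer Question \ref{q2} with no regularity assumption on $F$. Put
$$\kappa=\frac{m^2+3m-2}{2},\qquad \Phi(u)=u^\kappa\log\frac2u,\qquad \Phi(0)=0.$$
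Thus $\kappa=4,\ 43,\ 323$ for $m=2,\ 8,\ 24$.

\begin{thm}\label{main}
Let $m\in\{2,8,24\}$ and let $\psi$ be non-increasing. Then $D(\psi)$ has full Lebesgue measure if the series
\begin{equation}\label{series}
\sum_k\frac{\Phi\big(F(k)\big)}{k}
\end{equation}
converges, and measure zero if it diverges.
\end{thm}

Here are two examples.
\begin{itemize}
\item If $F$ is a positive constant, the series diverges. So $c_m$ cannot be lowered, even for a set of vectors of positive measure.
\item If $F(t)=(\log t)^{-a}$, then $D(\psi)$ has full measure for $a>1/\kappa$ and is null for $a\le1/\kappa$.
\end{itemize}
The exponent $\kappa$ is the same as for the supremum norm in \cite{KSY}, but there the logarithm has the power $m(m+1)/2$.

We answer Question \ref{q3} in the plane only.

\begin{thm}\label{dim}
Let $m=2$ and $\psi(t)=(1-t^{-\tau})/t$. Then
$$\dim_H\big(\R^2\smallsetminus D(\psi)\big)=\frac{6-4\tau}{3+2\tau}\qquad\text{for }0<\tau<1,$$
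and $\R^2\smallsetminus D(\psi)$ is empty for $\tau>1$.
\end{thm}

So the dimension decreases to $2/5$, and then the set disappears.

In \S\ref{geom} we describe, with sharp linear error terms, the lattices that almost avoid a cylinder. This description takes the place of continued fractions, and it yields Theorem \ref{sharp}. Theorem \ref{main} is proved in \S\ref{bc} by the shrinking target approach proposed in \cite[\S4]{KW} and developed in \cite{KSY,SY}. Theorem \ref{dim} is proved in \S\ref{hd}. The last section discusses other dimensions, which we do not settle.

\section{Lattices avoiding a cylinder}\label{geom}

From now on $m\in\{2,8,24\}$, and implied constants depend only on $m$ unless we say otherwise. Let $L\subset\R^m$ be the hexagonal, $E_8$ or Leech lattice, scaled so that its shortest vectors have length $1$. Its covolume is $\Delta=1/c_m$. A \emph{copy} of $L$ is its image under an orthogonal map. We use the following standard facts \cite{CS,Mar}.
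\begin{itemize}
\item The dual lattice $L^*$ is similar to $L$. Both are similar to an even lattice whose Gram matrix $G_0$ has coprime entries. The determinant of $G_0$ is $3$ for $m=2$ and $1$ otherwise.
\item Let $\M$ be the set of vectors of length $1$ in $L$. All other nonzero vectors have length at least $\sqrt{3/2}$.
\item $L$ is strongly eutactic and perfect. That is, for symmetric matrices $S$,
\begin{equation}\label{vor}
\sum_{v\in\M}\ip{Sv}{v}=\frac{\#\M}{m}\tr S,\qquad \sum_{v\in\M}|\ip{Sv}{v}|\gg\|S\|.
\end{equation}
\end{itemize}

Let $X$ be the space of lattices of covolume $\Delta$ in $\R^m\times\R$, with its invariant probability measure $\mu$. We write vectors as $(w,y)$ and call $y$ the \emph{height}. For $0\le\ve<1$ let
$$K_\ve=\{\Lambda\in X:\ \Lambda\text{ has no nonzero vector with }|w|<1-\ve,\ |y|<1\}.$$
These sets are compact by Mahler's criterion. Put
$$\Lambda_x=\big\{(\Delta^{1/m}(qx-p),\,q):p\in\Z^m,\ q\in\Z\big\},\qquad g_s(w,y)=(e^{s/m}w,\,e^{-s}y).$$

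\begin{lem}\label{dani}
Let $t=e^s>c_m$. If \eqref{sys} has no solution, then $g_s\Lambda_x\in K_{F(t)}$. If $F(t)>0$ and $g_s\Lambda_x\in K_{F(t)/m}$, then \eqref{sys} has no solution.
\end{lem}

\begin{proof}
Solutions correspond to vectors of $g_s\Lambda_x$ with $|w|^m<t\psi(t)$ and $0<y<1$. Nonzero vectors with $y=0$ have $|w|>1$. It remains to note that $(1-F)^m\le1-F\le(1-F/m)^m$.
\end{proof}

For $A\in\operatorname{GL}_m(\R)$ and $\zeta,\xi\in\R^m$, set $h=1/|\det A|$ and
\begin{equation}\label{coord}
\Lambda(A,\zeta,\xi)=\big\{(Av+y\zeta,\ y):\ v\in L,\ y\in h(\ip\xi v+\Z)\big\}.
\end{equation}
This is the image of $L\times\Z$ under the matrix
$$\begin{pmatrix}I&\zeta\\0&1\end{pmatrix}\begin{pmatrix}A&0\\0&h\end{pmatrix}\begin{pmatrix}I&0\\ \xi^T&1\end{pmatrix}.$$
So $(A,\zeta,\xi)$ are local coordinates on $X$. On a compact set of parameters the map to $X$ has bounded multiplicity, and the density of $\mu$ is bounded above and below. The lattice depends on $\xi$ only modulo $L^*$. Its vector $(h\zeta,h)$ is primitive, and the projection of the lattice along this vector is $AL$.

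\begin{lem}\label{crit}
Every $\Lambda\in K_0$ is of the form $\Lambda(R,\zeta,0)$ (type I) or $\Lambda(R,0,\xi)$ (type II), with $R$ orthogonal.
\end{lem}

\begin{proof}
For $s\in\R$ let $P_s=\{w:(w,y)\in\Lambda,\ s\le y<s+1\}$. We first show that for almost every $s$ this set is a translate of a copy of $L$. Take a uniformly random translate of $\Lambda$, and let $P$ consist of the $w$-coordinates of its points of height in $[0,1)$. Then $P$ is a stationary point process of intensity $1/\Delta$ whose points are at mutual distances at least $1$. It suffices to show that almost surely $P$ is a translate of a copy of $L$.

Let $m=2$. Each Voronoi cell of $P$ has area at least $\Delta$, with equality only for a regular hexagon of inradius $1/2$ \cite{FT}. By stationarity the mean area of a cell, multiplied by $1/\Delta$, equals the probability that $P\ne\varnothing$. Hence almost surely $P$ is nonempty and all its cells are such hexagons. The claim follows.

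Let $m=8$ or $24$, and put $d=2$ or $4$ respectively. We adapt the uniqueness argument of \cite{CE}. By \cite{Vi,CKMRV}, after rescaling, there is a radial Schwartz function $\Theta$ on $\R^m$ with
$$\Theta(0)=1,\qquad\widehat\Theta(0)=\Delta,\qquad\widehat\Theta\ge0,\qquad\Theta(w)\le0\ \text{ for }|w|\ge1,$$
whose zeros with $|w|\ge1$ all satisfy $d|w|^2\in2\Z$. The function $H(w,y)=\Theta(w)\max(0,1-|y|)$ has a non-negative Fourier transform, which is summable over $\Lambda^*$. Poisson summation gives
$$1\ge\sum_{\Lambda}H=\frac1\Delta\sum_{\Lambda^*}\widehat H\ge1 .$$
So $\Theta(w)=0$ for all nonzero $(w,y)\in\Lambda$ with $|y|<1$. Therefore all squared distances in $\sqrt d\,P$ are even, and the differences of its points generate an even integral lattice. Such a lattice has covolume at least $1$ if it has full rank. Thus $P$ has upper density at most $d^{m/2}=1/\Delta$.

By the ergodic theorem, $P$ almost surely has density exactly $1/\Delta$, and the even lattice is then unimodular. The points of the corresponding coset that are missing from $P$ form a stationary process of density zero, so almost surely there are none. Hence $\sqrt d\,P$ is a translate of an even unimodular lattice of minimal norm at least $d$. That lattice is $E_8$ or the Leech lattice \cite{CS}, which proves the claim.

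Suppose now that no vector of $\Lambda$ has $0<|y|<1$. The heights then form a group $h\Z$ with $h\ge1$. Since almost every $P_s$ is nonempty, $h=1$. The vectors of height zero form a copy of $L$, so $\Lambda$ is of type I.

Otherwise take $(w_1,y_1)\in\Lambda$ with $0<y_1<1$, and a typical $s$ with $-1<s<\min(-y_1,y_1-1)$. The set $P_s$ contains $0$, so it is a copy of $L$. It contains $-w_1$, and hence $w_1$. So $(w_1,y')\in\Lambda$ for some $y'\in[s,s+1)$, and $0<y_1-y'<2$. Thus $\Lambda$ has a primitive vector $(0,h)$ with $0<h<2$. The projection of $\Lambda$ to $\R^m$ is a lattice of covolume $\Delta/h$, in which $P_s$ has index $h$. So $h=1$, the projection equals $P_s$, and $\Lambda$ is of type II.
\end{proof}

The classification also rules out flexibility to first order.

\begin{lem}\label{rigid}
\begin{itemize}
\item[(a)] For all $\xi,u\in\R^m$ we have $\sum_{v\in\M}\dist(\ip\xi v,\Z)\,|\ip uv|\gg\dist(\xi,L^*)\,|u|$.
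\item[(b)] If $\zeta\notin L$ and $u\ne0$, then some $w\in L+\zeta$ satisfies $|w|<1$ and $\ip uw<0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) For $|\xi|\le1/2$, apply \eqref{vor} to $S=\xi u^T+u\xi^T$. By periodicity and compactness it remains to show that the sum is nonzero when $\xi\notin L^*$ and $u\ne0$. Suppose it vanishes, and consider $\Lambda(I,\sigma u,\xi)$ for small $\sigma>0$. Take a vector $(v+y\sigma u,y)$ with $v\ne0$ and $|y|<1$. If $v\notin\M$, then $|v+y\sigma u|>1$. If $v\in\M$, then $y=0$ or $v\perp u$, and again $|v+y\sigma u|\ge1$. So this lattice lies in $K_0$. But it has non-integer heights and does not contain $(0,1)$, contrary to Lemma \ref{crit}.

(b) Suppose there is no such $w$. Then for small $\sigma>0$ the lattice
$$\{(w,\ k+\sigma\ip uw):k\in\Z,\ w\in L+k\zeta\}$$
lies in $K_0$. It has non-integer heights, and its projection to $\R^m$ strictly contains $L$. This again contradicts Lemma \ref{crit}.
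\end{proof}

The next proposition is the main geometric step. The product $|\zeta||\xi|$ plays the part that $1/(a_na_{n+1})$ plays for continued fractions in \cite{KW}.

\begin{prop}\label{stab}
There is $\ve_0>0$ such that for $0\le\ve\le\ve_0$ every $\Lambda\in K_\ve$ equals $\Lambda(A,\zeta,\xi)$ with
$$\|A^TA-I\|\ll\ve,\qquad|\zeta|\ll1,\qquad|\xi|\ll1,\qquad|\zeta||\xi|\ll\ve.$$
Consequently $\mu(K_\ve)\ll\ve^{\kappa+1}\log(1/\ve)$ for $0<\ve\le\ve_0$.
\end{prop}

\begin{proof}
The compact sets $K_\ve$ decrease to $K_0$. So it suffices to prove the first claim for $\Lambda$ in a small neighborhood of each $\Lambda_0\in K_0$. Applying an orthogonal map, we may assume $R=I$ in Lemma \ref{crit}.

\smallskip
\emph{Case 1: $\Lambda_0$ is of type II.} Write $\Lambda=\Lambda(A,\zeta,\xi)$ with $S=A^TA-I$ and $\zeta$ small, and with $|\xi|=\dist(\xi,L^*)$. The vector $(h\zeta,h)$ shows that $\delta:=h-1\ge0$. For $v\in\M$ put
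$$d_v=h\dist(\ip\xi v,\Z),\qquad\beta_v=\ip{Av}\zeta .$$
Every $y\in h(\ip\xi v+\Z)$ with $|y|<1$ satisfies
\begin{equation}\label{con}
\ip{Sv}v\ge-2\ve-2y\beta_v-y^2|\zeta|^2 .
\end{equation}
One such $y$, say $y_0$, has $|y_0|=d_v$. There are three possibilities.
\begin{itemize}
\item If $d_v\le\delta$, then \eqref{con} with $y=y_0$ gives $\ip{Sv}v\ge-2\ve+d_v|\beta_v|-O(\delta|\zeta|)$.
\item If $|\beta_v|<|\zeta|^2$, the same choice gives $\ip{Sv}v\ge-2\ve+d_v|\beta_v|-4d_v|\zeta|^2$.
\item If $d_v>\delta$ and $|\beta_v|\ge|\zeta|^2$, there is a second admissible $y$, of the opposite sign and of absolute value $h-d_v\in[d_v,1)$. Choosing the one with $y\beta_v\le0$ gives $\ip{Sv}v\ge-2\ve+d_v|\beta_v|$.
\end{itemize}
Since $d_v\ll|\xi|$, there is $r\ge0$ with $r\ll\ve+|\zeta|(\delta+|\xi||\zeta|)$ such that
$$x_v:=\ip{Sv}v+r\ge d_v|\beta_v|\qquad\text{for all }v\in\M.$$

From $\det(I+S)=h^{-2}$ we get $\tr S=-2\delta+O(\|S\|^2)$. So the first relation in \eqref{vor} gives
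$$\sum_vx_v+\delta\ll r+\|S\|^2.$$
The second relation gives $\|S\|\ll\sum_vx_v+r$. Lemma \ref{rigid}(a) with $u=A^T\zeta$ gives $|\xi||\zeta|\ll\sum_vx_v$. Altogether,
$$\|S\|+\delta+|\xi||\zeta|\ll\ve+|\zeta|(\delta+|\xi||\zeta|)+\|S\|^2 .$$
In a small enough neighborhood the last two terms are absorbed by the left side.

\smallskip
\emph{Case 2: $\Lambda_0=\Lambda(I,\zeta_0,0)$ with $\zeta_0\notin L$.} (If $\zeta_0\in L$ we are in Case 1.) Nearby lattices have the form
$$\Lambda=\{(w,\ kh'+\ip\theta w):k\in\Z,\ w\in BL+kz\},\qquad h'=1/\det B,$$
with $(B,z,\theta)$ close to $(I,\zeta_0,0)$. Put $S=B^TB-I$ and $\delta=h'-1$. The vectors with $k=0$ give $\ip{Sv}v\ge-2\ve$ for $v\in\M$.

By Lemma \ref{rigid}(b) and compactness, there is $c'>0$, depending only on $\zeta_0$, such that some $w\in BL+z$ has $|w|<1-c'$ and $\ip\theta w\le-c'|\theta|$. For $\ve<c'$, the corresponding vector with $k=1$ must have height at least $1$. So $\delta\ge c'|\theta|$.

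As in Case 1, now with $r=2\ve$, we obtain $\|S\|+\delta\ll\ve+\|S\|^2$. Hence $\|S\|$, $\delta$ and $|\theta|$ are all $O(\ve)$. In the coordinates \eqref{coord} we have
$$h=h'+\ip\theta z,\qquad\xi=B^T\theta/h,\qquad\zeta=z/h,\qquad A=B-z\xi^T,$$
and the claim follows.

\smallskip
Finally, the matrices $A$ in the statement form a set of measure $O(\ve^{m(m+1)/2})$. The pairs $(\zeta,\xi)$ form a set of measure $O(\ve^m\log(1/\ve))$. Since $m(m+1)/2+m=\kappa+1$, the bound for $\mu(K_\ve)$ follows.
\end{proof}

We now translate back to rational approximation. For a rational point $p/q$ in lowest terms let
$$N(p/q)=\{n\in\Z^m:\ip np\equiv0\bmod q\},\qquad\text{so that}\quad N(p/q)^*=\Z^m+\Z\,p/q.$$
The lattices $N(p/q)$ are exactly the sublattices of $\Z^m$ with cyclic quotient of order $q$. Suppose that $g_s\Lambda_x=\Lambda(A,\zeta,\xi)$ and $t=e^s$. The primitive vector $(h\zeta,h)$ comes from a pair $(p,q)$ in lowest terms, and projecting along it gives
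\begin{equation}\label{dict}
q=ht,\qquad\zeta=\Delta^{1/m}t^{1+1/m}(x-p/q),\qquad AL=(t\Delta)^{1/m}N(p/q)^*.
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Suppose there is no solution at a large $t$. By Lemma \ref{dani}, $g_s\Lambda_x\in K_\ve$ with $\ve=ct^{-2/m}$. By Proposition \ref{stab} and \eqref{dict}, there is $p/q$ with $q\asymp t$ such that $N(p/q)$ has a basis matrix $Q$ with
$$G:=Q^TQ=\lambda\big(G_0+O(\ve)\big),\qquad\lambda\asymp t^{2/m}.$$
The integer matrix $(G_0)_{11}G-G_{11}G_0$ is $O(\lambda\ve)=O(c)$, so it vanishes if $c$ is small. Then $G=kG_0$ for a positive integer $k$.

For $m=2$ this gives $q^2=3k^2$, which is impossible. For $m=8,24$ it gives $q^2=k^m$, so $k$ has a prime divisor $\ell$. The columns of $Q$ span a totally isotropic subspace of $\mathbb F_\ell^m$. Thus $Q$ has rank at most $m/2\le m-2$ modulo $\ell$, and $\Z^m/Q\Z^m$ is not cyclic. This is a contradiction.

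\smallskip
(ii) We first find integer matrices $Q$, with $q=|\det Q|\to\infty$, such that
\begin{equation}\label{near}
\Z^m/Q\Z^m\text{ is cyclic},\qquad Q^TQ=\lambda G_0+O(1)\ \text{ for some }\lambda>0 .
\end{equation}
For $m=2$ take the columns $(2a,0)$ and $(a,b)$, where $b^2-3a^2=1$. Approximations to $\sqrt3$ are used in the same way for torus packings in \cite{CFKS}.

For $m=8,24$ we use a skew-symmetric perturbation, an idea that appears in \cite{CaS}. Let $d=2$ or $4$ as before. The lattice $d\,L$ is isometric to the preimage in $\Z^m$ of a free code of rank $m/2$ over $\Z/d\Z$. This is the extended Hamming code for $m=8$ \cite{CS}, and the lifted Golay code for $m=24$ \cite{BSC}. So there is an integer matrix $Q_0$ with
$$Q_0^TQ_0=dG_0,\qquad Q_0^T=U\diag(I_{m/2},dI_{m/2})V,\qquad U,V\in\operatorname{GL}_m(\Z).$$

Let $\mathcal Y$ be the group of integer matrices $Y$ for which $Q_0^TY$ is skew-symmetric. It is a lattice in the space $\{SQ_0:S^T=-S\}$. It contains the unimodular matrix $Y_0=V^{-1}\diag(J,J)U^T$, where $J$ is the standard symplectic matrix of the even size $m/2$. The coset $Y_0+m!\,\mathcal Y$ is Zariski dense in that space. So it contains some $Y$ for which $S=YQ_0^{-1}$ has distinct eigenvalues. For an integer $T$ put
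$$Q=TQ_0+Y=(TI+S)Q_0,\qquad\text{so that}\quad Q^TQ=dT^2G_0+Y^TY.$$

We need $Q$ to have corank at most one modulo every prime $\ell$.
\begin{itemize}
\item For $\ell\le m$ we take $T\equiv0\bmod\ell$. Then $Q\equiv Y_0$ is invertible.
\item For all but finitely many $\ell>m$, the eigenvalues of $S$ stay distinct modulo $\ell$, and any $T$ will do.
\item For each remaining $\ell>m$, we take $T$ in a residue class that is not a root of $\det(TI+S)$.
\end{itemize}
Infinitely many $T$ meet these conditions, which proves \eqref{near}.

Write $Q\Z^m=N(p/q)$. Since $\lambda\asymp q^{2/m}$, the shortest vectors of $N(p/q)^*$ have length $(q\Delta)^{-1/m}(1+O(q^{-2/m}))$. So if $C$ is large, the open set
$$U_q=\Big\{x:\ \dist(q'x,\Z^m)^m>\frac{c_m}q\big(1-Cq^{-2/m}\big)\ \text{ for }0<q'<q\Big\}$$
contains all the points $kp/q+\Z^m$ with $\gcd(k,q)=1$.

These points equidistribute modulo $\Z^m$ as $q\to\infty$. Indeed, their Fourier coefficient at a fixed $n\ne0$ is a normalized Ramanujan sum. Its absolute value is at most $1/\varphi(r)$, where $r$ is the order of $n$ modulo $N(p/q)$ and $\varphi$ is Euler's function. Moreover $r|n|\gg q^{1/m}$, so $r\to\infty$. Hence $\limsup_qU_q$ is a dense $G_\delta$ set, and it is disjoint from $D(\psi)$.
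\end{proof}

\section{Borel--Cantelli lemmas}\label{bc}

We use effective equidistribution in the following form. Let $u(\zeta)(w,y)=(w+y\zeta,y)$.

\begin{thm}[Kleinbock--Margulis \cite{KM1,KM2}]\label{km}
There are $\delta>0$ and $\ell\in\mathbb N$ with the following property. Let $\mathcal K\subset X$ be compact, let $\Lambda\in\mathcal K$, and let $\phi$ and $\chi$ be smooth functions supported in $\mathcal K$ and $[-1,1]^m$ respectively. Then for $s\ge0$,
$$\int\chi(\zeta)\,\phi(g_su(\zeta)\Lambda)\,d\zeta=\int\chi\int\phi\,d\mu+O_{\mathcal K}\big(e^{-\delta s}\|\chi\|_{C^\ell}\|\phi\|_{C^\ell}\big).$$
\end{thm}

Below, $x$ ranges over $\R^m/\Z^m$ with Lebesgue measure. For smooth $\phi_1,\phi_2$ supported in a fixed compact set, and for $0\le s_1\le s_2$, the theorem gives
\begin{align}
\int\phi_1(g_{s_1}\Lambda_x)\,dx&=\mu(\phi_1)+O\big(e^{-\delta s_1}\|\phi_1\|_{C^\ell}\big),\label{one}\\
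\int\phi_1(g_{s_1}\Lambda_x)\phi_2(g_{s_2}\Lambda_x)\,dx&=\mu(\phi_2)\int\phi_1(g_{s_1}\Lambda_x)\,dx+O\big(e^{-\delta(s_2-s_1)}\|\phi_1\|_{C^\ell}\|\phi_2\|_{C^\ell}\big).\label{two}
\end{align}
For \eqref{one}, use a fixed smooth partition of unity in $x$. For \eqref{two}, use a partition of unity at scale $e^{-s_1(1+1/m)}$. On each piece $g_{s_1}\Lambda_x=u(\zeta)\Lambda$ with $\zeta$ bounded, and $\Lambda$ lies in a fixed compact set unless the integrand vanishes. Absorb $\phi_1$ into $\chi$, apply Theorem \ref{km} with time $s_2-s_1$, and sum over the pieces.

Let $\widetilde K_\ve\supset K_\ve$ be the set of lattices with no nonzero vector satisfying $|w|<1-\ve$ and $|y|<1-\ve$. Put
$$W(\ve)=\ve^{\kappa+1}\log(1/\ve).$$

\begin{lem}\label{upper}
If $s$ is large and $1/s\le\ve\le\ve_0/4$, then $\Leb\{x:g_s\Lambda_x\in\widetilde K_\ve\}\ll W(\ve)$.
\end{lem}

\begin{proof}
We have $\widetilde K_\ve\subset g_\sigma K_{2\ve}$, where $e^{-\sigma}=1-\ve$. So $\mu(\widetilde K_{2\ve})\ll W(\ve)$ by Proposition \ref{stab}. Convolution gives a smooth $\phi$ with $1_{\widetilde K_\ve}\le\phi\le1_{\widetilde K_{2\ve}}$ and $\|\phi\|_{C^\ell}\ll\ve^{-O(1)}$. Now apply \eqref{one}.
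\end{proof}

For the divergence case we select a convenient part of $K_\ve$. Let $\Omega$ be a connected component of the complement of the hyperplanes $v^\perp$, $v\in\M$, and put $b=1/(3m)$. Let $T_\ve$ consist of the lattices $\Lambda(A,\zeta,\xi)$ with
\begin{gather*}
\|A^TA-I\|<b\ve,\qquad|\det A|<1,\qquad A^T\zeta\in\Omega,\qquad-\xi\in\Omega,\\
|\zeta|<\ve^{1/3},\qquad|\xi|<\ve^{1/3},\qquad|\zeta||\xi|<b\ve .
\end{gather*}
For small $\ve$ these conditions imply $0<\log h<\ve$.

\begin{lem}\label{target}
For small $\ve$ we have $T_\ve\subset K_{\ve/m}$. There is a smooth function $0\le\phi_\ve\le1$, supported in $T_\ve$, with $\mu(\phi_\ve)\asymp W(\ve)$ and $\|\phi_\ve\|_{C^\ell}\ll\ve^{-C_1}$, where $C_1$ depends only on $m$.
\end{lem}

\begin{proof}
Consider a nonzero vector $(Av+y\zeta,y)$ with $y=h(\ip\xi v+k)$ and $|y|<1$. Since $h>1$, we have $v\ne0$. If $v\notin\M$, then $|Av+y\zeta|>1$. If $v\in\M$ and $k=0$, then $|Av+y\zeta|\ge1-3b\ve$. If $v\in\M$ and $k\ne0$, then $y$ has the sign of $-\ip\xi v$, which is the sign of $\ip{Av}\zeta$. In that case $|Av+y\zeta|\ge|Av|\ge1-b\ve$. This proves the inclusion.

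Fix an open cone $\Omega'$ whose closure lies in $\Omega\cup\{0\}$. Consider the subset of $T_\ve$ defined by
\begin{gather*}
\|A^TA-I\|<b\ve/2,\qquad|\det A|<1-b\ve/8,\qquad A^T\zeta\in\Omega',\qquad-\xi\in\Omega',\\
\ve^{3/5}<|\zeta|<\ve^{2/5},\qquad b\ve/4<|\zeta||\xi|<b\ve/2 .
\end{gather*}
It has measure $\asymp W(\ve)$, and its $\ve^2$-neighborhood lies in $T_\ve$. Convolve its indicator function with a bump function at scale $\ve^2/2$.
\end{proof}

Write $E(s,\ve)=\{x:g_s\Lambda_x\in T_\ve\}$. The next lemma controls hits that are too close in time for \eqref{two} to be useful. It serves the same purpose as the disjointness argument of \cite{SY}.

\begin{lem}\label{short}
Let $[s,s+\ve]$ and $[s_j,s_j+\ve_j]$, $j\in\mathcal J$, be pairwise disjoint intervals. Suppose that $n\le s_j-s<n+1$ for some $n\ge0$, that $\ve_j\le\eta$ for all $j$, and that $\ve$ and $\eta$ are small. Then
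$$\sum_{j\in\mathcal J}\Leb\big(E(s,\ve)\cap E(s_j,\ve_j)\big)\ll\eta^{m/3}\Leb E(s,\ve).$$
\end{lem}

\begin{proof}
By \eqref{dict}, each $x\in E(s,\ve)$ is associated with a rational point $r=p/q$ having $\log q\in[s,s+\ve]$. Moving $x$ changes only the coordinate $\zeta$, which is a fixed multiple of $x-r$. For fixed $A$ and $\xi$, the conditions on $\zeta$ describe a sector of a ball centered at $0$. So $E(s,\ve)$ is covered by balls $B_r=\{|\zeta|<\rho_r\}$ with $\rho_r\le\ve^{1/3}$, and it occupies a fixed proportion of each of them.

These balls are disjoint. Indeed, if $x\in B_r\cap B_{r'}$, then the projection of the vector belonging to $r'$ along the one belonging to $r$ is a very short element of $AL$. It must vanish, so $r=r'$. It therefore suffices to prove the estimate with $B_r$ in place of $E(s,\ve)$.

Let $x\in B_r\cap E(s_j,\ve_j)$. The primitive vector responsible for the hit at time $s_j$ appears in $g_s\Lambda_x=\Lambda(A,\zeta,\xi)$ as $(Av+y\zeta,y)$, with
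$$e^n\le y\le e^{n+2},\qquad|Av+y\zeta|\le2\eta^{1/3}e^{-n/m}.$$
The intervals are disjoint, so different $j$ give different vectors, and none of these vectors is $(h\zeta,h)$. By primitivity $v\ne0$.

Since $|Av|\ge1/2$ and $\eta$ is small, we get $|Av|\ll\rho_re^n$. So there are $O(\rho_r^me^{nm})$ choices of $v$, and $O(e^n)$ choices of $y$ for each. Every choice confines $\zeta$ to a set of measure $O(\eta^{m/3}e^{-n(m+1)})$. The total measure is $O(\eta^{m/3}\rho_r^m)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $\Phi$ is increasing and Lipschitz on $[0,1]$. For $k\le t\le k+1$, monotonicity of $\psi$ gives $F(k)-1/k\le F(t)\le F(k+1)+1/k$. So, with $f(s)=F(e^s)$, the series \eqref{series} converges if and only if $\int^\infty\Phi(f(s))\,ds$ does. Monotonicity also gives
\begin{equation}\label{slope}
f(s')\ge f(s)-2(s'-s)\qquad\text{for }s\le s'\le s+1 .
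\end{equation}
Note that $\int^\infty\Phi(1/s)\,ds<\infty$. Throughout the proof $s$ is large.

\smallskip
\emph{Convergence.} Replace $f$ by $\max(f,1/s)$. This preserves \eqref{slope} and the convergence of the integral, and together these force $f(s)\to0$. Call a dyadic interval of length $2^{-j}$ \emph{active} if it contains a point $s$ with $2^{-j}<f(s)\le2^{1-j}$.

Suppose \eqref{sys} has no solution at $t=e^s$. By Lemma \ref{dani}, $s$ lies in an active interval, of length $2^{-j}$ say, whose left endpoint $s'$ satisfies $g_{s'}\Lambda_x\in\widetilde K_{2^{2-j}}$. By Lemma \ref{upper} this event has measure $O(j2^{-j(\kappa+1)})$.

By \eqref{slope}, $f>2^{-j-1}$ on $[s,s+2^{-j-2}]$. So the number of active intervals of length $2^{-j}$ is $O(2^j\Leb\{f>2^{-j-1}\})$. The total measure of all these events is therefore
$$\ll\sum_jj2^{-j\kappa}\Leb\{f>2^{-j-1}\}\ll\int\Phi(f(s))\,ds<\infty .$$
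By the Borel--Cantelli Lemma, almost every $x$ is $\psi$-Dirichlet.

\smallskip
\emph{Divergence.} Put $D=4(C_1+\kappa+2)/\delta$, and let $\ve_*>0$ be small in terms of $D$. Replace $f$ by $\min(f,\ve_*)$. The integral still diverges, even when restricted to $\{f(s)\ge1/s\}$.

Apply the Vitali covering lemma to the intervals $[s,s+f(s)]$ with $f(s)\ge1/s$. We get disjoint intervals $[s_i,s_i+\ve_i]$, where $\ve_i=f(s_i)$, such that every such $s$ lies in the fivefold dilate of one with $2\ve_i\ge f(s)$. Hence
$$\sum_iW(\ve_i)=\infty .$$
Since $\ve_i\ge1/s_i$, only $O(s^2)$ of the $s_i$ lie below $s$. We list them in increasing order.

Next we thin out this family. Say that $i$ is \emph{shadowed} by $j$ if
$$\ve_j\ge\ve_i^{1/2}\qquad\text{and}\qquad|s_i-s_j|\le D\log(1/\ve_i).$$
Fix $j$. By disjointness, the indices $i$ shadowed by $j$ with $\ve_i\asymp2^{-l}$ have $\sum\ve_i\ll Dl$. So the indices shadowed by $j$ satisfy
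$$\sum_iW(\ve_i)\ll D\,\ve_j^{2\kappa}\log^2(1/\ve_j).$$
Since $2\kappa>\kappa+1$ and $\ve_*$ is small, this sum is at most $W(\ve_j)/2$. As $\ve_i\le\ve_*<1$, every index is linked by a finite chain of shadowings to an unshadowed one. So the unshadowed indices carry at least half of the sum $\sum W(\ve_i)$, and we keep only these.

Put $Z_i(x)=\phi_{\ve_i}(g_{s_i}\Lambda_x)$ and $z_i=\int Z_i$. By \eqref{one}, after discarding finitely many indices,
\begin{equation}\label{means}
z_i\asymp W(\ve_i),\qquad\sum_i|z_i-\mu(\phi_{\ve_i})|<\infty .
\end{equation}
Call a pair $i<j$ \emph{close} if $s_j-s_i\le D\log(1/\min(\ve_i,\ve_j))$. Since $i$ is unshadowed, a close pair has $\ve_j\le e^{-(s_j-s_i)/(2D)}$. So Lemmas \ref{short} and \ref{upper} give, for each $i$,
$$\sum_{j>i\text{ close}}\int Z_iZ_j\ll\sum_{n\ge0}e^{-mn/(6D)}\Leb E(s_i,\ve_i)\ll z_i .$$
For the other pairs, \eqref{two} and the choice of $D$ give
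$$\int Z_iZ_j=z_i\,\mu(\phi_{\ve_j})+O\big(e^{-\delta(s_j-s_i)/2}W(\ve_i)W(\ve_j)\big).$$
The intervals being disjoint, these error terms sum over $j$ to $O(z_i)$.

Together with \eqref{means}, this shows that the variance of $\sum_{i\le n}Z_i$ is $O(\sum_{i\le n}z_i)$. By Chebyshev's inequality, $\sum_iZ_i=\infty$ almost everywhere. So almost every $x$ lies in infinitely many of the sets $E(s_i,\ve_i)$. By Lemmas \ref{target} and \ref{dani}, such an $x$ is not $\psi$-Dirichlet.
\end{proof}

\section{Hausdorff dimension in the plane}\label{hd}

Let $m=2$. Identify $\Z^2$ with $\Z[i]$ and put $\omega=e^{i\pi/3}$. To a pair $(u,v)\in\Z[i]^2$ attach
$$\alpha=v-\bar\omega u,\qquad\beta=v-\omega u,\qquad\text{so that}\quad|\alpha|^2-|\beta|^2=2\sqrt3\,\operatorname{Im}(\bar uv).$$
For small $\ve$, a sublattice of $\Z[i]$ is the image of a hexagonal lattice under a map $I+O(\ve)$ exactly when it has a basis with $|\beta|\ll\ve|\alpha|$.

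Since $\omega\notin\mathbb Q(i)$, the Gaussian integer $\alpha\beta=u^2-uv+v^2$ is nonzero unless $u=v=0$. It follows that for all $a,b>0$,
\begin{equation}\label{count}
\#\{(u,v)\ne0:\ |\alpha|\le a,\ |\beta|\le b\}\ll(ab)^2 .
\end{equation}
Indeed, the set is empty if $ab<1$. Otherwise the region can be cut into $O((ab)^2)$ product cells, each containing at most one point.

\begin{proof}[Proof of Theorem \ref{dim}]
The case $\tau>1$ follows from Theorem \ref{sharp}(i), so let $0<\tau<1$. Below, $T$ runs over large powers of $2$, and we work modulo $\Z^2$.

\smallskip
\emph{Upper bound.} Suppose \eqref{sys} has no solution at some $t\asymp T^2$, and put $\ve=T^{-2\tau}$. Apply Proposition \ref{stab} and \eqref{dict}. The lattice $N(p/q)$ has a basis with $|\alpha|\ll T$ and $|\beta|\ll\ve T$. By \eqref{count} it is one of $O(\ve^2T^4)$ lattices.

Put $n=(t\Delta)^{1/2}A^{-T}\xi$. Comparing heights in \eqref{coord} gives
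$$\ip n{q'p/q-p'}\equiv q'/q\bmod1\qquad\text{for all }p'\in\Z^2,\ q'\in\Z.$$
Thus $n\in\Z^2$ and $\ip np\equiv1\bmod q$. So $n$ and $N(p/q)$ together determine $p/q$. Moreover $0<|n|\asymp T|\xi|\ll T$, and
$$|x-p/q|\ll T^{-3}|\zeta|\ll\ve T^{-2}/|n| .$$

For $\sigma<2$, the sum of the $\sigma$-th powers of the radii of these discs is
$$\ll\sum_T\ve^2T^4\sum_{0<|n|\ll T}\big(\ve T^{-2}/|n|\big)^\sigma\ll_\sigma\sum_TT^{6-4\tau-\sigma(3+2\tau)} .$$
This converges when $\sigma>(6-4\tau)/(3+2\tau)$, which gives the upper bound.

\smallskip
\emph{Lower bound.} Fix $0<\gamma<1-\tau$, and now put $\ve=T^{-2(\tau+\gamma)}$ and $R=T^{\gamma/2}$. For $x\in[0,1)^2$ consider the lattice $\Gamma_x\subset\R^6$, of covolume $3$, formed by the vectors
$$\Big(\frac\alpha T,\ \frac\beta{\ve T},\ \ve T^2(Qx-k)\Big),\qquad(u,v)\in\Z[i]^2,\ k\in\Z^2 .$$
Here $Q$ is the integer $2\times2$ matrix with rows $u$ and $v$.

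We first bound the measure of the set of $x$ for which $\Gamma_x$ has a nonzero vector shorter than $\theta=T^{-\gamma/20}$. Such a vector has $Q\ne0$, because $\ve T^2\ge1$. By \eqref{count} there are $O(\theta^4\ve^2T^4)$ possible invertible $Q$, and each accounts for measure $O(\theta^2\ve^{-2}T^{-4})$. A singular $Q$ has $|\alpha|=|\beta|\le\ve T$. There are $O((\ve T)^2\log T)$ of these, and each accounts for measure $O(\ve^{-1}T^{-2})$. The total is $O(\theta^6+\ve\log T)=o(1)$.

For all other $x$, Minkowski's second theorem gives a basis of $\Gamma_x$ consisting of vectors of length $O(T^{\gamma/4})$. Let $\mathcal B$ be the cube of side $R$ centered at $(10R,0,\dots,0)$. Then for every positive integer $\ell\le\log^2T$, each coset of $\ell\Gamma_x$ has $(1+o(1))R^6/(3\ell^6)$ points in $\mathcal B$, uniformly in $\ell$.

Call a point \emph{$\ell$-bad}, for a prime $\ell$, if the $2\times3$ matrix $(Q\,|\,k)$ has rank less than $2$ modulo $\ell$. The proportion of bad residue classes is less than $\ell^{-2}+\ell^{-3}$, and the sum of these numbers over all primes is less than $0.63$. So for large $T$, at least $R^6/10$ points of $\Gamma_x\cap\mathcal B$ are not $\ell$-bad for any prime $\ell\le\log^2T$.

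For the larger primes we average over $x$. By \eqref{count}, the points of $\mathcal B$ involve $O(R^4\ve^2T^4)$ matrices $Q$, each with $q:=|\det Q|\asymp(RT)^2$. For fixed $Q$, each of the $q$ classes of $k$ modulo $Q\Z^2$ contributes on average $R^2(\ve T^2)^{-2}/q$ points. If $Q\not\equiv0\bmod\ell$, then $\ell$-bad classes exist only when $\ell\mid q$, and their proportion is then $1/\ell$. We have
$$\sum_{\ell\mid q,\ \ell>\log^2T}\frac1\ell\ll\frac1{\log T}.$$
The matrices $Q\equiv0\bmod\ell$ number $O(\ell^{-4}R^4\ve^2T^4)$, again by \eqref{count}. So on average $O(R^6/\log T)$ points of $\mathcal B$ are bad for some prime $\ell>\log^2T$.

By Markov's inequality, for $x$ outside a set of measure $o(1)$, some point of $\Gamma_x\cap\mathcal B$ is bad for no prime. For this point, $k$ and the columns of $Q$ generate $\Z^2$. So $r=Q^{-1}k$ has exact denominator $q\asymp T^{2+\gamma}$, and $N(r)=\Z u+\Z v$. Since $\|Q^{-1}\|\ll1/(RT)$, we get
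\begin{equation}\label{ubi}
|x-r|\ll\ve^{-1}T^{-3}\ll q^{-(3-2\tau-2\gamma)/(2+\gamma)} .
\end{equation}
Also $|\beta|/|\alpha|\ll\ve=o(q^{-\tau})$, so
\begin{equation}\label{good}
|w|\ge(q\Delta)^{-1/2}\big(1-q^{-\tau}/4\big)\qquad\text{for all nonzero }w\in N(r)^* .
\end{equation}
Thus almost every $x$ satisfies \eqref{ubi} for infinitely many rational points $r$ with the property \eqref{good}.

We now use the Mass Transference Principle \cite{BV}. It says that if $\rho_j\to0$ and $\limsup B(r_j,\rho_j^{\sigma/2})$ has full measure in $\R^2$, then $\limsup B(r_j,\rho_j)$ has dimension at least $\sigma$. Apply it to all $r$ satisfying \eqref{good}, with $\rho=q^{-3/2-\tau}/4$, and let $\gamma\to0$. The resulting limsup set has dimension at least $(6-4\tau)/(3+2\tau)$.

Finally, let $|x-r|<\rho$ and $0<q'<q$. Then \eqref{good} gives
$$\dist(q'x,\Z^2)\ge(q\Delta)^{-1/2}\big(1-q^{-\tau}/2\big),$$
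so \eqref{sys} has no solution at $t=q$. The limsup set is therefore disjoint from $D(\psi)$.
\end{proof}

\section{Other dimensions}

The proof of Theorem \ref{main} uses two properties of $L$. One is \eqref{vor}. The other is that a stationary packing as dense as $L$ is almost surely a translate of a copy of $L$. The same criterion therefore holds, with $c_m=1/\Delta$, in any dimension $m\ge2$ in which some lattice has both properties. The second property fails for $m=3$, where the hexagonal close packing is as dense as the best lattice. So new critical lattices would have to be analyzed there.

The obstruction behind Theorem \ref{sharp}(i) is arithmetic: the extremal lattice is not similar to any sublattice of $\Z^m$ with cyclic quotient. We do not know how general this phenomenon is.

\begin{que}
Is the Euclidean form of Dirichlet's Theorem, taken with its best constant, non-sharp in every dimension $m\ge2$?
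\end{que}

In \S\ref{hd} we used the fact that the condition of being hexagonal is linear in the basis vectors. There is no such description of the $E_8$ and Leech lattices, and we leave the following open.

\begin{que}
For $m=8,24$ and $F(t)=t^{-\tau}$ with $0<\tau<2/m$, what is the Hausdorff dimension of $\R^m\smallsetminus D(\psi)$?
\end{que}

\begin{thebibliography}{CKMRV}

\bibitem[AS]{AS} R.~K. Akhunzhanov and D.~O. Shatskov, \emph{On Dirichlet spectrum for two-dimensional simultaneous Diophantine approximation}, Mosc. J. Comb. Number Theory \textbf{3} (2013).

\bibitem[BV]{BV} V. Beresnevich and S. Velani, \emph{A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. \textbf{164} (2006).

\bibitem[BSC]{BSC} A. Bonnecaze, P. Sol\'e and A.~R. Calderbank, \emph{Quaternary quadratic residue codes and unimodular lattices}, IEEE Trans. Inform. Theory \textbf{41} (1995).

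\bibitem[CaS]{CaS} A. Campello and J. Strapasson, \emph{On sequences of projections of the cubic lattice}, Comput. Appl. Math. \textbf{32} (2013).

\bibitem[CE]{CE} H. Cohn and N. Elkies, \emph{New upper bounds on sphere packings I}, Ann. of Math. \textbf{157} (2003).

\bibitem[CKMRV]{CKMRV} H. Cohn, A. Kumar, S.~D. Miller, D. Radchenko and M. Viazovska, \emph{The sphere packing problem in dimension 24}, Ann. of Math. \textbf{185} (2017).

\bibitem[CFKS]{CFKS} R. Connelly, M. Funkhouser, V. Kuperberg and E. Solomonides, \emph{Packings of equal disks in a square torus}, Discrete Comput. Geom. \textbf{58} (2017).

\bibitem[CS]{CS} J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem[FT]{FT} L. Fejes T\'oth, \emph{Lagerungen in der Ebene, auf der Kugel und im Raum}, 2nd ed., Springer, 1972.

\bibitem[HKWW]{HKWW} M. Hussain, D. Kleinbock, N. Wadleigh and B.-W. Wang, \emph{Hausdorff measure of sets of Dirichlet non-improvable numbers}, Mathematika \textbf{64} (2018).

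\bibitem[KM1]{KM1} D. Kleinbock and G.~A. Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. \textbf{171} (1996).

\bibitem[KM2]{KM2} D. Kleinbock and G.~A. Margulis, \emph{On effective equidistribution of expanding translates of certain orbits in the space of lattices}, in: Number Theory, Analysis and Geometry, Springer, 2012.

\bibitem[KR1]{KR1} D. Kleinbock and A. Rao, \emph{A zero-one law for uniform Diophantine approximation in Euclidean norm}, arXiv:1910.00126.

\bibitem[KR2]{KR2} D. Kleinbock and A. Rao, \emph{Abundance of Dirichlet-improvable pairs with respect to arbitrary norms}, Mosc. J. Comb. Number Theory \textbf{11} (2022).

\bibitem[KSY]{KSY} D. Kleinbock, A. Str\"ombergsson and S. Yu, \emph{A measure estimate in geometry of numbers and improvements to Dirichlet's theorem}, Proc. Lond. Math. Soc. \textbf{125} (2022).

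\bibitem[KW]{KW} D. Kleinbock and N. Wadleigh, \emph{A zero-one law for improvements to Dirichlet's Theorem}, Proc. Amer. Math. Soc. \textbf{146} (2018).

\bibitem[Ma]{Ma} K. Mahler, \emph{On lattice points in a cylinder}, Quart. J. Math. \textbf{17} (1946).

\bibitem[Mar]{Mar} J. Martinet, \emph{Perfect Lattices in Euclidean Spaces}, Springer, 2003.

\bibitem[PRYZ]{PRYZ} R. Pfitscher, A. Rao, S. Yu and H. Zhang, \emph{Zero-one laws for uniform approximation via Gaussian and Eisenstein integers}, arXiv:2607.11178.

\bibitem[SY]{SY} A. Str\"ombergsson and S. Yu, \emph{A zero-one law for improvements to Dirichlet's theorem in arbitrary dimension}, arXiv:2602.16258.

\bibitem[Vi]{Vi} M. Viazovska, \emph{The sphere packing problem in dimension 8}, Ann. of Math. \textbf{185} (2017).

\end{thebibliography}
\end{document}
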